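\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak s}
\newcommand{\En}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bmix}{\beta_{\mathrm{mix}}}

\title{The Exact Detection Boundary for Changes in High-dimensional Linear Models with Temporal Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, including its constant, the smallest detectable change in the coefficients of a high-dimensional regression time series. Suppose that $s=p^{\alpha+o(1)}$ of the $p$ coefficients change, with $\alpha<1/2$. Measured by the squared prediction distance to the null hypothesis, the minimax boundary is $2\rho(\alpha)\sigma^2s\log p$, where $\rho$ is the Ingster--Donoho--Jin function and $\sigma^2$ is a long-run noise level. The boundary is the same for every design covariance with eigenvalues bounded away from zero and infinity. One test attains it without knowing $s$, $\sigma$ or the covariance, and its null limit is standard normal. The data may be $\beta$-mixing with only ten moments, there may be several changes, and $s\log p$ may be as large as $n$ divided by a power of $\log n$. The same test attains the optimal order $s\log(1+\sqrt p/s)$ for sparse and dense changes, up to a factor that diverges arbitrarily slowly.
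\end{abstract}

\section{Introduction}

Regressions with many predictors are often fitted to observations collected over a long period. Before pooling such observations, one should test whether the coefficients stay constant. The test has to allow for serial dependence and for more predictors than observations.

\citet{ZLLW} proposed the QF-CUSUM test for this problem. They consider $\beta$-mixing sub-Weibull data, a well-conditioned design, $s$-sparse coefficients, and finitely many changes at fixed fractions of the sample. Their main theorem assumes $s\log p=o(\sqrt n)$ and a further growth condition that depends on the tails and the mixing rate. It gives a pivotal null limit, and power tending to one when the largest squared jump exceeds $s\log p/n$ by a diverging factor. Their lower bound is a small multiple of $s\log p/n$, for $s$ polynomially smaller than $\sqrt p$.

Later work has widened the range of models. \citet{LQZL} developed bootstrap tests that adapt to the tails of the noise. \citet{CKL} detect changes under temporal dependence by scanning the covariance of the response with the predictors. The closest minimax result is that of \citet{CL}, for independent Gaussian data with at most one change. For an isotropic design, their sufficient signal strengths are of order $s\log(p\log n)$ in the sparse regime and $\sqrt{p\log\log n}$ in the dense regime, in units of the variance of the response. Other designs incur a factor depending on the conditioning. Their lower bound matches up to constants in the dense regime and up to a logarithmic factor in the sparse regime, provided that it is at most $n^\nu$ for some $\nu<1/2$. The last two papers allow singular designs, dense baseline coefficients and changes near the ends of the sample, which we do not consider. None of these works identifies the constant in the detection boundary.

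Exact constants are known for related problems. \citet{Ing} and \citet{DJ} found the boundary for a sparse Gaussian mean, and \citet{HJ} extended it to correlations that decay away from the diagonal. In regression without change-points, \citet{ITV} attain it for independent Gaussian predictors and \citet{ACP} for weakly correlated designs. \citet{XG} treat a change in the mean of independent Gaussian coordinates. The order $s\log(1+\sqrt p/s)$ is known from signal detection in sparse regression \citep{CCCTW}.

This paper makes three contributions. First, we find the exact boundary for sparse changes in the setting of \citet{ZLLW}. It holds for every well-conditioned covariance and every support, with no incoherence or decay condition. We know of no earlier result of this kind, even for independent Gaussian observations. Second, we replace $s\log p=o(\sqrt n)$ by $s\log p\le n/\operatorname{polylog}(n)$, replace sub-Weibull tails by ten moments, and adapt to $s$ without a lower bound on the nonzero coefficients. Our lower bound holds whenever $s\log p=o(n)$. Third, we obtain the optimal order through the transition at $s\asymp\sqrt p$ and beyond it, under dependence and up to an arbitrarily slowly diverging factor.

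Section~\ref{sec:test} constructs the test and states the upper and lower bounds. Section~\ref{sec:fast} gives a version that runs in polynomial time, and Section~\ref{sec:conc} concludes. All proofs are in the Appendix.

\section{A Rank-weighted Quadratic Form Test}\label{sec:test}

We observe $(x_i,y_i)\in\R^p\times\R$ satisfying
\begin{equation}\label{eq:model}
y_i=x_i^\top\beta_i^*+\epsilon_i,\qquad i=1,\dots,n,
\end{equation}
and test $H_0:\beta_1^*=\dots=\beta_n^*$. Let $\Sigma=\E x_ix_i^\top$ and $\bar\beta=n^{-1}\sum_i\beta_i^*$. The \emph{energy} and the \emph{variation} of the coefficient path are
\[
\En=\sum_{i=1}^n(\beta_i^*-\bar\beta)^\top\Sigma(\beta_i^*-\bar\beta),
\qquad \kappa=\sum_{i=1}^{n-1}\|\beta_{i+1}^*-\beta_i^*\|.
\]
A single jump $\delta$ at time $\eta$ has energy $n^{-1}\eta(n-\eta)\,\delta^\top\Sigma\delta$. Let $S$ be a set of $s\ge1$ coordinates outside which the path is constant.

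We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean or Frobenius norm and inner product. For a $p\times m$ matrix $M$, $M_j$ is row $j$ and $M_J$ consists of the rows in $J$. For a $p\times p$ matrix $G$, $G_J$ is the principal submatrix on $J$. Finally, $[z]_\tau$ is $z$ with every entry clipped to $[-\tau,\tau]$.

\subsection{A quadratic form in block scores}

The test has two tuning parameters: an integer $\ell\ge\log^2n$, and a sequence $A_n\to\infty$ with $A_n\le\log n$, which may diverge as slowly as desired. Put
\[
m=\lfloor(\log A_n)^{1/4}\rfloor,\qquad B=m\Big\lfloor\frac{n}{m^2(\ell^2+2\ell)}\Big\rfloor,\qquad n_0=mB.
\]
Cut the sample into $n_0$ consecutive cells of length $\ell^2+2\ell$ and discard the remainder. The first $\ell^2$ times of cell $b$ form its \emph{block} $I_b$. The observations at position $\ell^2+\ell$ of the cells form the \emph{pilot sample}, indexed by $I_0$. Successive runs of $B$ cells form $m$ \emph{bins}. We also split the cells into three interleaved groups: $\B_2=\{b\equiv1 \bmod m\}$, $\B_3=\{b\equiv2\bmod m\}$, and the remaining cells $\B_1$. Group $\B_g$ has $B_g=|\B_g|/m$ cells in each bin. Note that the blocks of $\B_1$ contain almost all of the data.

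From the pilot sample, compute the Lasso
\begin{equation}\label{eq:lasso}
\widehat\beta\in\arg\min_\beta\ \frac1{n_0}\sum_{i\in I_0}(y_i-x_i^\top\beta)^2+4\lambda\sum_{j=1}^pd_j|\beta_j|,
\end{equation}
where $\lambda=2\ell\sqrt{\log p/n_0}$ and $d_j^2=1+n_0^{-1}\sum_{i\in I_0}x_{ij}^2$. The block scores are
\[
W_b=\frac1\ell\sum_{i\in I_b}x_i(y_i-x_i^\top\widehat\beta)+\frac{\xi_b}{m},
\]
where the $\xi_b\sim N(0,I_p)$ are generated independently. As in \citet{ZLLW}, the added noise prevents degeneracy. Let $\Pi=I_m-\mathbf1\mathbf1^\top/m$, and for $b\in\B_g$ let $a_b=B_g^{-1/2}\Pi e_{\lceil b/B\rceil}\in\R^m$. Then
\begin{equation}\label{eq:contrast}
\sum_{b\in\B_g}a_b=0,\qquad\sum_{b\in\B_g}a_ba_b^\top=\Pi,\qquad\|a_b\|^2\le 1/B_g.
\end{equation}
The $p\times m$ matrix $Z^{(g)}=\sum_{b\in\B_g}W_ba_b^\top$ compares the scores across the bins.

Given weights $\omega_j\in(0,1]$ computed from the pilot sample and $\B_1$, we put
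\begin{equation}\label{eq:stat}
U=\operatorname{diag}(\omega)Z^{(2)},\qquad
\T_n=\frac{\langle U,Z^{(3)}\rangle}{\big\{\sum_{b\in\B_3}(W_b^\top Ua_b)^2\big\}^{1/2}}.
\end{equation}
We reject $H_0$ when $\T_n$ exceeds a standard normal quantile. Studentizing a cross-sample quadratic form is an idea of \citet{KR}. Screening on one part of the data and testing on another is as in \citet{WR}. The power of \eqref{eq:stat} comes from the choice of weights.

\subsection{The weights}

For $v\in\R^p$, estimate $\Sigma v$ by the clipped mean
\[
\widehat\Sigma[v]=\frac{\|v\|}{n_0}\sum_{i\in I_0}\big[x_ix_i^\top v/\|v\|\big]_{\sqrt{n_0/\log p}},\qquad\widehat\Sigma[0]=0,
\]
and apply this map to matrices column by column. Join $j\neq k$ by an edge if $|\widehat\Sigma[e_k]_j|\ge m^{-5}$, which is a symmetric relation. Let $N_j$ be the ball of radius $m^3$ about $j$ in this graph, and let $N(J)=\bigcup_{j\in J}N_j$. The use of such neighborhoods follows the graphlet screening of \citet{JZZ}.

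\medskip\noindent\textbf{Ranks.} With $\tau=\ell^{-1}\sqrt{B_1/\log p}$, let
\[
\widetilde W_b=[W_b]_\tau,\qquad\widetilde Z=\sum_{b\in\B_1}\widetilde W_ba_b^\top,\qquad
\widehat G=\frac1{|\B_1|}\sum_{b\in\B_1}\widetilde W_b\widetilde W_b^\top.
\]
Obtain $\widehat G_{(j)}$ from $\widehat G_{N_j}$ by moving each eigenvalue to the nearest point of $[m^{-3},m]$, and set $Q_j=\|\widehat G_{(j)}^{-1/2}\widetilde Z_{N_j}\|$. Sort the coordinates in decreasing order of $\max_{k\in N_j}Q_k$, breaking ties by index, and let $r_j$ be the rank of $j$. Ranks are converted to weights by the decreasing function
\[
w(r)=\max\Big\{\frac1{\sqrt r\,\log(er)},\ \frac1{(rp)^{1/4}}\Big\},\qquad r\ge1.
\]

\noindent\textbf{A restricted scan.} Many weak correlations can act together and hide a change from the ranks. To handle this, for each $k\in\{1,2,4,\dots\}$ with $k\le p$, consider the sets
\begin{equation}\label{eq:container}
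F=N\big(T\cup\{j:\|\widehat\Sigma[v]_j\|\ge m^{-4}\}\big).
\end{equation}
Here $|T|\le6k/m^2$, and $v$ is a $p\times m$ matrix with entries in $p^{-1}\mathbb Z$, zero rows outside $T$, and $\|v\|^2\le k$. Let $\mathcal F_k$ consist of those sets \eqref{eq:container} with $1\le|F|\le k\log p/m^2$. For each of them, fix a $1/2$-net $\mathcal U_F$, of size at most $5^{m|F|}$, of the unit-norm matrices with zero rows outside $F$. Let $\widehat F_k$ maximize over $\mathcal F_k$ the score
\begin{equation}\label{eq:scan}
\max_{u\in\mathcal U_F}\ \sum_{b\in\B_1}\big[W_b^\top ua_b\big]_{\sqrt{m/(k\log p)}},
\end{equation}
with $\widehat F_k=\emptyset$ if $\mathcal F_k$ is empty. The weights are
\begin{equation}\label{eq:weights}
\omega_j=\max\Big\{w(r_j),\ \max_{k:\,j\in\widehat F_k}k^{-1/4}|\widehat F_k|^{-1/2}\Big\}.
\end{equation}
They lie in $(0,1]$, and $\sum_j\omega_j^2$ is bounded by an absolute constant.

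\subsection{Conditions on the regression time series}

All quantities may depend on $n$, apart from the positive constants $c_0,C_0,c_x,C_x,\gamma_1$ and $\sigma$.

\begin{assumption}\label{as:model}
The data follow \eqref{eq:model}, and the following hold.\\
\textbf{a.} (Eigenvalue) The eigenvalues of $\Sigma$ lie in $[c_x,C_x]$.\\
\textbf{b.} (Moments) The noise $\epsilon_i$ is centered and independent of $x_i$. Also $\E|\epsilon_i|^{10}\le C_0$, and $\E|v^\top x_i|^{10}\le C_0$ for all unit vectors $v$.\\
\textbf{c.} (Mixing) The process $\{(x_i,\epsilon_i)\}_{i\in\mathbb Z}$ is strictly stationary, with $\beta$-mixing coefficients $\bmix(l)\le\exp(-c_0l^{\gamma_1})$.\\
\textbf{d.} (Noise level) The long-run covariance $\Gamma=\sum_{l\in\mathbb Z}\Cov(x_0\epsilon_0,x_l\epsilon_l)$ satisfies $\Gamma\preceq\sigma^2\Sigma$.\\
\textbf{e.} (Path) $\kappa\le C_0$ and $n\kappa^2\le C_0\En$.
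\end{assumption}

Part \textbf{d} only names the noise level, since \textbf{a}--\textbf{c} imply it for some $\sigma$. If the noise is white and independent of the covariate process, one can take $\sigma^2=\Var(\epsilon_i)$. Part \textbf{e} holds under $H_0$. It also holds for a bounded number of bounded jumps when all segments have length of order $n$, and for gradual changes such as a bounded linear drift.

\begin{assumption}\label{as:order}
We have $p\ge n^{c_0}$ and $n\bmix(\ell)\to0$. With $\s=\max\{\|\beta_1^*\|_0,\min(s,\sqrt p)\}$,
\[
\s\log p\le n/\ell^8.
\]
\end{assumption}

One may take $\ell=\lceil(\log n)^{\max(2,2/\gamma_1)}\rceil$. The choice $\ell=\lceil e^{\sqrt{\log n}}\rceil=n^{o(1)}$ works for all $\gamma_1$ at once. With either choice, the two assumptions cover the setting of Theorem~1 of \citet{ZLLW}, whose proofs also take the jumps to be bounded. No bound on $\|\beta_1^*\|$ is imposed.

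\subsection{Theoretical guarantees}

Define
\[
\rho(\alpha)=\begin{cases}(1-\sqrt\alpha)^2,&0\le\alpha\le1/4,\\ 1/2-\alpha,&1/4<\alpha<1/2,\end{cases}
\qquad\qquad \phi(s,p)=s\log\Big(1+\frac{\sqrt p}{s}\Big).
\]

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:model} and~\ref{as:order} hold, and define $\T_n$ by \eqref{eq:stat} and \eqref{eq:weights}.\\
\textbf{a.} Under $H_0$, $\T_n$ converges in distribution to $N(0,1)$.\\
\textbf{b.} Suppose that $\log s/\log p\to\alpha\in[0,1/2)$ and that, for a fixed $\varepsilon>0$,
\begin{equation}\label{eq:sharp}
\En\ge(1+\varepsilon)\,2\rho(\alpha)\,\sigma^2s\log p.
\end{equation}
Then $\T_n\to\infty$ in probability.\\
\textbf{c.} For any $1\le s\le p$, if $\En\ge A_n\phi(s,p)$, then $\T_n\to\infty$ in probability.
\end{theorem}

The conclusions hold along every sequence of models with the same constants, and hence uniformly over such models. For one jump $\delta$ at time $\lfloor rn\rfloor$, part \textbf{b} gives power tending to one as soon as
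\[
\delta^\top\Sigma\delta\ge(1+\varepsilon)\frac{2\rho(\alpha)\sigma^2}{r(1-r)}\cdot\frac{s\log p}{n}.
\]
Thus the diverging factor of \citet{ZLLW} is replaced by an explicit constant that does not involve $c_x$ or $C_x$.

\medskip\noindent\textbf{Remark 1.} The proof rests on two observations. First, higher criticism, the usual route to $\rho$, compares the number of large statistics with its null expectation. That requires very accurate null tails, which our assumptions do not provide. In \eqref{eq:stat} the held-out groups supply the centering, so the number of false selections is needed only up to a factor $p^{o(1)}$. Second, the part of a signal that the neighborhoods $N_j$ miss is carried by one of only $\exp\{o(s\log p)\}$ sets, and scanning so few sets costs nothing at first order. This is the content of Lemma~\ref{lem:structure}. Its proof draws on Maurey's sampling argument and on the container method of combinatorics \citep{KW,BMS}, in which a small subset determines a moderately larger covering set.

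\subsection{A matching lower bound}

The boundary cannot be lowered for any well-conditioned covariance, even if that covariance and the noise variance are known.

\begin{theorem}\label{thm:lower}
Let $\Sigma$ be any sequence of matrices satisfying Assumption~\ref{as:model}\textbf{a}. Let all $x_i\sim N(0,\Sigma)$ and $\epsilon_i\sim N(0,\sigma^2)$ be independent. Put $s'=\min(s,\lfloor\sqrt p\rfloor)$, and suppose that $p\to\infty$ and $s'\log p=o(n)$. Among the laws \eqref{eq:model} whose coefficients are all supported on one set of size $s'$, let $\mathcal P_0$ be those satisfying $H_0$. Let $\mathcal P_1$ be those with a single change at $\lfloor n/2\rfloor$, $\kappa\le1$ and $\En\ge e_n>0$. Assume one of the following:\\
\textbf{a.} $\log s/\log p\to\alpha\in[0,1/2)$ and $e_n=(1-\varepsilon)\,2\rho(\alpha)\sigma^2s\log p$ for a fixed $\varepsilon\in(0,1)$;\\
\textbf{b.} $e_n=o(\phi(s,p))$.\\
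Then, with the infimum taken over all tests,
\[
\inf_\psi\Big\{\sup_{P\in\mathcal P_0}\E_P\psi+\sup_{P\in\mathcal P_1}\E_P(1-\psi)\Big\}\to1.
\]
\end{theorem}

These models have $\Gamma=\sigma^2\Sigma$. Hence the constant in \eqref{eq:sharp} is exactly minimax over the class of Assumption~\ref{as:model}, and $\phi$ is the optimal order. A particular noise process, such as a known autoregression, may of course allow a smaller constant.

\section{A polynomial-time procedure}\label{sec:fast}

The scan \eqref{eq:scan} is an exhaustive search. Let $\T_n^\circ$ be the statistic \eqref{eq:stat} with $\omega_j=w(r_j)$. It needs one Lasso fit and otherwise only polynomially many elementary operations.

\begin{theorem}\label{thm:fast}
Under Assumptions~\ref{as:model} and~\ref{as:order}, parts \textbf{a} and \textbf{c} of Theorem~\ref{thm:main} hold for $\T_n^\circ$. Part \textbf{b} holds for $\T_n^\circ$ if the right side of \eqref{eq:sharp} is multiplied by $C_x/c_x$. It holds without this factor if $\max_j\sum_k|\Sigma_{jk}|^q=O(1)$ for a fixed $q\in(0,1)$.
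\end{theorem}

The last condition covers banded and geometrically decaying covariances, under any unknown ordering of the predictors.

\section{Conclusion}\label{sec:conc}

For sparse changes in a well-conditioned regression time series, the minimax detection boundary is $2\rho(\alpha)\sigma^2s\log p$, and an adaptive test with a normal null limit attains it. The results are asymptotic. The tuning was chosen to keep the proofs short, and we make no claim about finite-sample performance. We leave open whether the exact constant is attainable in polynomial time for every well-conditioned $\Sigma$, whether the factor $\ell^8$ in Assumption~\ref{as:order} can be removed, and what happens for segments of length $o(n)$.

\appendix
\section*{\LARGE Appendix}

Throughout, $n$ is large, $c$ and $C$ are positive constants that may change from line to line, and ``whp'' means with probability tending to one. We pass to subsequences freely, since it suffices that every subsequence has a further subsequence along which the conclusion holds. Lemmas~\ref{lem:clip}--\ref{lem:structure} are proved in Appendix~\ref{app:tech}.

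\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:fast}}

\subsection{Preliminaries}

Let $D=m^{11m^3}$. The definitions and Assumption~\ref{as:order} give, for every fixed $K$,
\begin{equation}\label{eq:orders}
D^K=o(A_n),\qquad A_n\le\min(\sqrt\ell,\,C\log p),\qquad \frac{\s\log p}{n_0}\le\frac C{\ell^6},\qquad\tau^2\ge\s\ell^3.
\end{equation}

\noindent\textbf{Mixing.} The joint law of $k$ stretches of a $\beta$-mixing process at mutual distance at least $\ell$ is within total variation $k\bmix(\ell)$ of the product of their laws \citep{Yu}. Since $n\bmix(\ell)\to0$, we treat all blocks and pilot observations as independent from now on. Within a block we use the covariance and moment inequalities in \citet[Sections 1.2 and 1.4]{Dou}: if $\zeta_i$ is a centered function of $(x_i,\epsilon_i)$ with $\E|\zeta_i|^5\le1$, then for every interval $I$,
\begin{equation}\label{eq:mix}
|\E\zeta_i\zeta_k|\le C\bmix(|i-k|)^{3/5}\quad(i\ne k),\qquad\E\Big(\sum_{i\in I}\zeta_i\Big)^4\le C|I|^2.
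\end{equation}

\noindent\textbf{Conditioning on the pilot sample.} Consider the event that
\begin{equation}\label{eq:pilot}
\max_i\|\beta_i^*-\widehat\beta\|\le K(\kappa+\ell^{-2})\qquad\text{and}\qquad
\|\widehat\Sigma[v]-\Sigma v\|_\infty\le C\|v\|\sqrt{\log p/n_0}.
\end{equation}
The second bound is required for $v=e_1,\dots,e_p$ and for the $m$ columns of one deterministic matrix specified in Section~\ref{app:finish}. By Lemmas~\ref{lem:clip} and~\ref{lem:lasso}, the lower limit of the probability of this event tends to one as $K\to\infty$. We may therefore fix $K$ and condition on an arbitrary sequence of pilot samples satisfying \eqref{eq:pilot}.

By \eqref{eq:orders} and \eqref{eq:pilot}, every pair with $|\Sigma_{jk}|>2m^{-5}$ is an edge, and every edge has $|\Sigma_{jk}|\ge m^{-5}/2$. As $\sum_k\Sigma_{jk}^2\le C_x^2$, all degrees are at most $Cm^{10}$. Hence $|N_j|\le D$. Also $k\in N_j$ if and only if $j\in N_k$.

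\medskip\noindent\textbf{Moments of the scores.} Call the model \emph{local} if $\kappa\le\ell^{-2}$. Put $\Lambda=1$ in the local case and $\Lambda=\ell^2$ otherwise. We have
\[
W_b-\E W_b=\frac1\ell\sum_{i\in I_b}x_i\epsilon_i+\frac1\ell\sum_{i\in I_b}(x_ix_i^\top-\Sigma)(\beta_i^*-\widehat\beta)+\frac{\xi_b}m.
\]
By \eqref{eq:mix}, the first two terms have $L_4$ norms at most $C$ and $C(\kappa+\ell^{-2})$ in every unit direction. Moreover $\|\E W_b\|\le C\ell(\kappa+\ell^{-2})$. Thus, for unit vectors $v$,
\begin{equation}\label{eq:mom}
\E\{v^\top(W_b-\E W_b)\}^4\le C,\qquad\E(v^\top W_b)^2\le C\Lambda,\qquad\Cov(W_b)\succeq m^{-2}I.
\end{equation}
Let $G=\Gamma+m^{-2}I$, so that $m^{-2}I\preceq G\preceq(\sigma^2+o(1))\Sigma$. By \eqref{eq:mix}, the covariance of the first term is within $C\ell^{-2}$ of $\Gamma$ in operator norm. So in the local case
\begin{equation}\label{eq:local}
\|\E W_b\|\le C/\ell,\qquad\|\Cov(W_b)-G\|_\op\le C/\ell^2.
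\end{equation}

\noindent\textbf{The signal.} Let column $h$ of the $p\times m$ matrix $\Theta_g$ be the average of $\beta_i^*$ over the blocks of $\B_g$ in bin $h$. By \eqref{eq:contrast}, $\E Z^{(g)}=\ell\sqrt{B_g}\,\Sigma\Theta_g\Pi$. Define the deterministic matrices
\[
\Delta=\ell\sqrt{B_1}\,\Theta_1\Pi,\qquad M=\Sigma\Delta=\E Z^{(1)}.
\]
The rows of $\Delta$ vanish outside $S$. Each bin consists of $B/m$ runs of $m$ cells, and each run has weight $m/B$ in all three averages. Hence $\|\Theta_g-\Theta_1\|\le m\kappa/B$, which gives
\begin{equation}\label{eq:groups}
\|\E Z^{(g)}-M/\sqrt{m-2}\,\|\le C\ell\sqrt{m/B}\le1,\qquad g=2,3.
\end{equation}

Now replace $\beta_i^*$ by column $h$ of $\Theta_1$ on bin $h$, and by the mean of the columns on the discarded remainder. The new path has energy $(1+o(1))\langle\Delta,M\rangle$. Its summed squared distance from the true path is at most $(n/m+o(n))\kappa^2=o(\En)$. The square root of the energy is a seminorm on paths, so
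\begin{equation}\label{eq:energy}
\langle\Delta,M\rangle=(1+o(1))\En,\qquad\|M_S\|^2\ge c_x\langle\Delta,M\rangle,\qquad\|\Delta\|^2\asymp\|M\|^2\asymp\En.
\end{equation}
The middle bound follows from $\langle\Delta,M\rangle\le\|\Delta\|\|M_S\|$ and $c_x\|\Delta\|^2\le\langle\Delta,M\rangle$.

\medskip\noindent\textbf{Clipping.} Since $|\E W_{bj}|\le C\ell\le\tau/2$, we have $|W_{bj}-\widetilde W_{bj}|\le(|W_{bj}-\E W_{bj}|-\tau/2)_+$. By \eqref{eq:mom}, this has mean at most $C\tau^{-3}$ and second moment at most $C\tau^{-2}$. Therefore
\begin{equation}\label{eq:bias}
\|\E\widetilde Z_j-M_j\|\le Cm\sqrt{B_1}\,\tau^{-3}\le\frac{\sqrt{\log p}}{\s\ell}.
\end{equation}
In the local case, \eqref{eq:local} also gives
\begin{equation}\label{eq:clipcov}
\max_j|\E\widetilde W_{bj}|\le C/\ell,\qquad\max_{j,k}|\Cov(\widetilde W_{bj},\widetilde W_{bk})-G_{jk}|\le C/\ell.
\end{equation}

Sections~\ref{app:null}--\ref{app:rank} use only that the weights are functions of the pilot sample and $\B_1$, with $w(r_j)\le\omega_j\le1$ and $\sum_j\omega_j^2\le C$. They therefore apply to both $\T_n$ and $\T_n^\circ$.

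\subsection{The null distribution}\label{app:null}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textbf{a}]
Under $H_0$ the model is local. Condition on $\B_1$ and $\B_2$. Then $U=U\Pi$ is fixed, and it is nonzero almost surely. Let $X_b=W_b^\top Ua_b/\|U\|$ for $b\in\B_3$. These variables are independent. Since $\E W_b$ does not depend on $b$, \eqref{eq:contrast} gives $\sum_b\E X_b=0$. By \eqref{eq:contrast}, \eqref{eq:mom} and \eqref{eq:local},
\[
v_n:=\sum_b\Var X_b\ge m^{-2},\qquad\sum_b(\E X_b)^2\le\frac C{\ell^2}=o(v_n),\qquad\sum_b\E X_b^4\le\frac C{B_3}=o(v_n^2),
\]
uniformly in $U$. Lyapunov's theorem gives $\sum_bX_b/\sqrt{v_n}\to N(0,1)$. Chebyshev's inequality gives $\sum_bX_b^2/v_n\to1$ in probability.
\end{proof}

\subsection{Power analysis: the optimal order}

Let $R=\sum_j\omega_j\|M_j\|^2$.

\begin{proposition}\label{prop:reduce}
The statistic \eqref{eq:stat} tends to infinity in probability if
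\begin{equation}\label{eq:goal}
R/(m^2\Lambda)\to\infty\quad\text{in probability}.
\end{equation}
\end{proposition}

\begin{proof}
Condition on $\B_1$ and put $R'=R/(m-2)$. The matrices $Z^{(2)}$ and $Z^{(3)}$ are independent, and $\Var\langle u,Z^{(g)}\rangle\le C\|u\|^2$ for every matrix $u$. By \eqref{eq:groups} and $\omega_j\le1$, the numerator of \eqref{eq:stat} has mean $R'+O(\sqrt{R'}+1)$. Expanding both matrices about their means shows that its variance is at most
\[
C\sum_j\omega_j^2\big(m+\|\E Z^{(2)}_j\|^2+\|\E Z_j^{(3)}\|^2\big)\le C(m+R').
\]
By \eqref{eq:mom}, the squared denominator has mean at most $C\Lambda\,\E\|U\|^2\le C\Lambda(m+R')$. So the numerator is $(1+o_p(1))R'$ and the denominator is $O_p(\sqrt{\Lambda R'})$, while $R'/\Lambda\to\infty$.
\end{proof}

For any threshold $t$, the set $J=N(\{j:Q_j\ge t\})$ equals $\{j:\max_{k\in N_j}Q_k\ge t\}$. It therefore occupies the first $|J|$ ranks, and if it is nonempty,
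\begin{equation}\label{eq:top}
R\ge w(|J|)\,\|M_J\|^2.
\end{equation}

\begin{proposition}\label{prop:rate}
If $\En\ge A_n\Lambda\,\phi(s,p)$, then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
If $s\ge\sqrt p$, then $\phi\ge\sqrt p\log2$ and all $\omega_j\ge p^{-1/2}$, so $R\ge cA_n\Lambda$. Now let $s<\sqrt p$, and put
\[
t^2=\|M_S\|^2/(8s),\qquad u^2=A_n^{1/2}\log(1+\sqrt p/s).
\]
By \eqref{eq:energy} and \eqref{eq:orders}, $u\le t/D$.

\textbf{Step 1.} Call row $j$ \emph{noisy} if $\|\widetilde Z_j-M_j\|>u$. Since $\log p\le2\phi$, the bias \eqref{eq:bias} is at most $u/2$. Each entry of $\widetilde Z-\E\widetilde Z$ has variance at most $C$ and is a sum of independent terms bounded by $2/(\ell\sqrt{\log p})\le1/u$. By Bernstein's inequality, a row is noisy with probability at most
\[
2m\exp(-cu^2/m)=o\big((1+\sqrt p/s)^{-4}\big).
\]
By Markov's inequality, whp there are at most $s^4/p$ noisy rows, and they contribute at most $\|M_S\|^2/4$ to $\|M_S\|^2$.

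\textbf{Step 2.} By construction, $m^{-1/2}\|\widetilde Z_j\|\le Q_j\le m^{3/2}\|\widetilde Z_{N_j}\|$. Let $J=N(\{j:Q_j\ge t/\sqrt m\})$. The rows $j\in S$ with $\|M_j\|\ge2t$ carry at least half of $\|M_S\|^2$, and those that are not noisy belong to $J$. Hence $\|M_J\|^2\ge\|M_S\|^2/4$ whp.

Conversely, if $Q_j\ge t/\sqrt m$, then some $k\in N_j$ has $\|\widetilde Z_k\|\ge t/(m^2\sqrt D)\ge2t/D$. This row is noisy or has $\|M_k\|\ge t/D$. By \eqref{eq:energy}, at most $CD^2s$ rows have the latter property. Thus $|J|\le CD^4\max(s,s^4/p)$ whp. Since $w(r)\ge\max\{c/r,(rp)^{-1/4}\}$, we get $w(|J|)\ge c/(D^4s)$. By \eqref{eq:top}, $R\ge cA_n\Lambda/D^4$ whp, and \eqref{eq:orders} gives \eqref{eq:goal}.
\end{proof}

If the model is not local, then
\[
\En\ge cn\ell^{-4}\ge c\ell^4\s\log p\ge A_n\Lambda\phi,
\]
so the statistic diverges. If it is local, then $\Lambda=1$. This proves Theorem~\ref{thm:main}\textbf{c}, and it reduces part \textbf{b} to the local case.

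\subsection{Power analysis: the exact constant for the ranks}\label{app:rank}

Let $L=\sqrt{2\log p}$ and $q_j=\|G_{N_j}^{-1/2}M_{N_j}\|/L$.

\begin{proposition}\label{prop:rank}
Suppose that the model is local, that $\log s/\log p\to\alpha\in[0,1/2)$, and that $\sum_{j\in S}q_j^2\ge(1+\varepsilon')\rho(\alpha)s$ for a fixed $\varepsilon'>0$. Then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
\textbf{Step 1: tails.} By Bernstein's inequality, whp all entries of $\widehat G-\E\widehat G$ are bounded by
\[
C\sqrt{\log p/|\B_1|}+C\tau^2\log p/|\B_1|\le C/\ell^2.
\]
With \eqref{eq:clipcov}, this gives $\|\widehat G_{N_j}-G_{N_j}\|_\op\le CD/\ell=o(m^{-2})$. In particular $\widehat G_{(j)}=\widehat G_{N_j}$. Let $Y_j=G_{N_j}^{-1/2}(\widetilde Z-\E\widetilde Z)_{N_j}$. By \eqref{eq:bias}, whp and uniformly in $j$,
\begin{equation}\label{eq:Q}
Q_j=(1+o(1))\,\|G_{N_j}^{-1/2}M_{N_j}+Y_j\|+o(L).
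\end{equation}

For a unit-norm matrix $u$, the variable $\langle u,Y_j\rangle$ is a sum over $b\in\B_1$ of independent centered terms bounded by
\[
\delta_n=2m\sqrt D/(\ell\sqrt{\log p})=o(1/L).
\]
By \eqref{eq:contrast} and \eqref{eq:clipcov}, its variance is $(1+o(1))\|u\Pi\|^2$. The matrix $Y_j$ has at most $mD=o(\log p)$ entries, so the unit sphere has a net of any fixed mesh with $p^{o(1)}$ points. Bernstein's inequality on such nets gives, for each fixed $t>0$,
\begin{equation}\label{eq:tail}
\max_j\p(\|Y_j\|\ge tL)\le p^{-t^2+o(1)}.
\end{equation}

\textbf{Step 2: a sufficient number of true selections.} For constants $t>3\nu>0$, let
\[
H=\{j:Q_j\ge tL\},\qquad H^+=\{j\in H:q_j\ge\nu\}.
\]
We claim that \eqref{eq:goal} holds if there is a constant $\gamma\ge0$ such that
\begin{equation}\label{eq:enough}
|H^+|\ge p^\gamma\ \text{ whp},\qquad 2\gamma>1-(t-3\nu)^2.
\end{equation}
By \eqref{eq:Q}, each $j\in H\setminus H^+$ has $\|Y_j\|\ge(t-2\nu)L$. By \eqref{eq:tail} and Markov's inequality, $|H\setminus H^+|\le p^{1-(t-3\nu)^2}$ whp. So \eqref{eq:enough} gives $|N(H)|\le2D|H^+|^{\theta}$ for a constant $\theta\in(1,2)$. As $w(r)\ge cr^{-1/\theta}$, we get $w(|N(H)|)\ge c/(D|H^+|)$. Each coordinate lies in at most $D$ neighborhoods, so
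\[
\|M_{N(H)}\|^2\ge\frac1D\sum_{j\in H^+}\|M_{N_j}\|^2\ge\frac{\nu^2L^2|H^+|}{m^2D}.
\]
Now \eqref{eq:top} yields $R\ge c\log p/(mD)^2$ whp. The claim follows from \eqref{eq:orders}.

\textbf{Step 3: the threshold.} Suppose first that $\max_jq_j\ge1+5\nu$ for a constant $\nu>0$. With $t=1+4\nu$, a maximizing index belongs to $H^+$ whp, by \eqref{eq:Q} and \eqref{eq:tail}. Thus \eqref{eq:enough} holds with $\gamma=0$.

We may therefore assume $\max_jq_j\le1+o(1)$. Since $\rho(0)=1$, this forces $\alpha>0$. As $s\le n$, it follows that $\log p\le C\log n$. Fix $a>0$ with $\rho(\alpha)<a^2<(1+\varepsilon')\rho(\alpha)$. The set $S'=\{j\in S:q_j\ge a\}$ satisfies $(1+\varepsilon')\rho(\alpha)s\le a^2s+4|S'|$, so $|S'|=p^{\alpha+o(1)}$.

There is $y\in(0,\sqrt\alpha)$ with
\[
2(\alpha-y^2)>1-(a+y)^2.
\]
If $\alpha\le1/4$, take $y$ so close to $\sqrt\alpha$ that $a+y>1$. If $\alpha>1/4$, take $y=\sqrt{1/2-\alpha}$, so that $a>y$ and $2(\alpha-y^2)=1-4y^2$. For small $\nu\in(0,a)$, the constants $t=a+y-\nu$ and $\gamma=\alpha-(y+3\nu)^2>0$ then satisfy the second condition in \eqref{eq:enough}.

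For $j\in S'$, let $u_j=G_{N_j}^{-1/2}M_{N_j}/(q_jL)$ and $V_j=\langle u_j,Y_j\rangle$. Since $M\Pi=M$, we have $\Var V_j=1+o(1)$. By \eqref{eq:Q}, whp every $j\in S'$ with $V_j\ge yL$ belongs to $H^+$. It remains to show that
\begin{equation}\label{eq:count}
\#\{j\in S':V_j\ge yL\}\ge p^\gamma\quad\text{whp}.
\end{equation}

\textbf{Step 4: most pairs are nearly uncorrelated.} Let $G^{jk}$ be the submatrix of $G$ with rows $N_j$ and columns $N_k$. By \eqref{eq:contrast} and \eqref{eq:clipcov},
\[
|\Cov(V_j,V_k)|\le m^2\big(\|G^{jk}\|+CD/\ell\big).
\]
Also $\sum_k\|G^{jk}\|^2\le D^2\|G\|_\op^2$. So for each $j$, all but $CD^2\log^4p=p^{o(1)}$ indices $k$ have $\|G^{jk}\|\le\log^{-2}p$. Call such pairs \emph{weak}. Since $\log p\le C\log n$ and $\ell\ge\log^2n$, \eqref{eq:orders} shows that $L^2\Cov(V_j,V_k)\to0$ uniformly over weak pairs. For the same reason, $L^3\delta_n\to0$.

\textbf{Step 5: proof of \eqref{eq:count}.} Suppose $V$ is a sum of independent centered terms bounded by $2\delta_n$, with $\Var V=O(1)$. For $\mu=O(L)$, expanding each factor of its moment generating function gives
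\begin{equation}\label{eq:mgf}
\log\E e^{\mu V}=\tfrac12\mu^2\Var V+O(L^3\delta_n)=\tfrac12\mu^2\Var V+o(1).
\end{equation}
Take $\mu=(y+\nu)L$ and
\[
X_j=\frac{e^{\mu V_j}}{\E e^{\mu V_j}}\,\mathbf 1\{|V_j-\mu|\le\nu L\}.
\]
Chernoff's bound, with \eqref{eq:mgf} at $\mu\pm\nu L$, gives $0\le1-\E X_j\le2\exp\{-\nu^2L^2/2+o(L^2)\}\to0$. Moreover,
\[
X_j\le\exp\{\mu^2/2+\nu\mu L+o(L^2)\}\le p^{(y+2\nu)^2}.
\]
For a weak pair, \eqref{eq:mgf} applied to $V_j+V_k$, $V_j$ and $V_k$ gives
\[
\E X_jX_k\le\exp\{\mu^2\Cov(V_j,V_k)+o(1)\}=1+o(1).
\]
For any other pair, $\E X_jX_k\le p^{(y+2\nu)^2}$. Hence
\[
\Var\sum_{j\in S'}X_j\le o(|S'|^2)+|S'|\,p^{(y+2\nu)^2+o(1)}=o(|S'|^2),
\]
and $\sum_jX_j\ge|S'|/2$ whp. On this event, at least $\frac12|S'|p^{-(y+2\nu)^2}\ge p^\gamma$ of the $X_j$ are nonzero. Each of them has $V_j\ge yL$.
\end{proof}

\subsection{Power analysis: general covariance}\label{app:finish}

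\begin{proof}[Proof of Theorem~\ref{thm:main}\textbf{b}]
We may assume that the model is local. Apply Lemma~\ref{lem:structure} to $\sqrt s\,\Delta/\|\Delta\|$, and let $f,E,T,v,E'$ be the deterministic objects it provides. Round the entries of $v$ toward zero to $p^{-1}\mathbb Z$, and call the result $v'$. This is the matrix referred to in \eqref{eq:pilot}. Rescaling part \textbf{a} of the lemma, and using \eqref{eq:energy} and $G\preceq(\sigma^2+o(1))\Sigma$, we get
\begin{equation}\label{eq:dichotomy}
(1-o(1))\En\le(\sigma^2+o(1))L^2\sum_{j\in S}q_j^2+C\frac{\|f\|}{\sqrt s}\sqrt{\En}\,\|M_E\|,\qquad\frac{\|f\|}{\sqrt s}\le C.
\end{equation}
If $\|M_E\|^2=o(\En)$, then \eqref{eq:sharp} gives $\sum_{j\in S}q_j^2\ge(1+\varepsilon/2)\rho(\alpha)s$. Propositions~\ref{prop:rank} and~\ref{prop:reduce} then finish the proof. So suppose $\|M_E\|^2\ge c\En$, and let $k\in[s,2s)$ be a power of two.

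\textbf{Step 1: a good set belongs to $\mathcal F_k$.} By \eqref{eq:pilot} and \eqref{eq:orders},
\[
\max_j\|\widehat\Sigma[v']_j-(\Sigma v)_j\|\le C\sqrt{s\log p/n_0}+C_x\sqrt{sm}/p=o(m^{-4}).
\]
Thus $\{j:\|\widehat\Sigma[v']_j\|\ge m^{-4}\}$ contains $\{j:\|(\Sigma v)_j\|>2m^{-4}\}$. It has at most $Cm^8s$ elements, because $\|\Sigma v\|^2\le C_x^2s$. The set $F$ in \eqref{eq:container} built from $(T,v')$ therefore has $|F|\le CDm^8s\le k\log p/m^2$. A small component, in the sense of Lemma~\ref{lem:structure}, lies in $N_j$ for each of its members $j$. So $F\supseteq E\setminus E'$. It follows that $F\in\mathcal F_k$ and
\[
\|M_F\|^2\ge\|M_E\|^2-Cm^{-2/3}\En\ge c\En.
\]

\textbf{Step 2: the scan finds a comparable set.} Put $t=k\log p/m$. Then $t\to\infty$ and $t=o(\En)$. Counting the pairs $(T,v)$ in \eqref{eq:container} gives
\[
|\mathcal F_k|\le\{(p+1)(3p^2)^m\}^{6k/m^2}\le e^{Ct}.
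\]
Each net has at most $5^t$ points, and all these objects are fixed given the pilot sample. For a unit-norm $u$, we have $\sum_b\E W_b^\top ua_b=\langle u,M\rangle$ and $\sum_b\E(W_b^\top ua_b)^2\le C$. By Lemma~\ref{lem:clip} and a union bound, whp every sum in \eqref{eq:scan} is within $C\sqrt t$ of $\langle u,M\rangle$. For every $F'\in\mathcal F_k$, the maximum of $\langle u,M\rangle$ over $\mathcal U_{F'}$ lies between $\|M_{F'}\|/2$ and $\|M_{F'}\|$. Hence, whp,
\[
\|M_{\widehat F_k}\|\ge\tfrac12\|M_F\|-C\sqrt t\ge c\sqrt{\En}.
\]
By \eqref{eq:weights}, $R\ge ck^{-1/4}(k\log p)^{-1/2}\En\ge c\sqrt{\log p}$ whp. So \eqref{eq:goal} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Only part \textbf{b} in the local case remains. It suffices to verify the hypothesis of Proposition~\ref{prop:rank}. For general $\Sigma$, \eqref{eq:energy} gives
\[
L^2\sum_{j\in S}q_j^2\ge\frac{\|M_S\|^2}{\|G\|_\op}\ge(1-o(1))\frac{c_x\En}{C_x\sigma^2},
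\]
which proves the first claim. For the second, note that $f$ is obtained by applying to $\sqrt s\Delta/\|\Delta\|$ a symmetric matrix whose nonzero entries are entries of $\Sigma$ of modulus at most $2m^{-5}$. Its absolute row sums, and so its operator norm, are $O(m^{-5(1-q)})$. Thus $\|f\|=o(\sqrt s)$, and the last term of the first inequality in \eqref{eq:dichotomy} is $o(\En)$.
\end{proof}

\section{Proof of the lower bound}

Step 1 below adapts the truncated second moment method and the fixed response variance used by \citet{ITV}. Steps 2 and 3 transfer the result to an arbitrary $\Sigma$ and a known noise variance.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\phi(s',p)\asymp\phi(s,p)$, we may assume $s=s'\le\sqrt p$. Rescale the predictors so that $\Sigma$ has unit diagonal. This preserves supports and energy, and changes $\kappa$ and $\|\Sigma\|_\op$ by bounded factors.

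The paving theorem of \citet{MSS} states that for each $\nu>0$ there is an integer $k$ such that the index set of any symmetric matrix $A$ with zero diagonal splits into $k$ sets $J$ with $\|A_J\|_\op\le\nu\|A\|_\op$. Apply it to $\Sigma-I$. For any fixed $\nu\in(0,1)$, we obtain a set $J$ with
\[
|J|\ge cp,\qquad\|\Sigma_J-I\|_\op\le\nu.
\]
Define $a>0$ by
\[
a^2=\frac{(1+\nu)^2}{1-\nu}\cdot\frac{e_n}{\sigma^2ns}.
\]
In case \textbf{a}, choose $\nu$ so small that $na^2=2r\log p$ with $r<\rho(\alpha)$. In case \textbf{b}, $na^2=b_n\log(1+\sqrt p/s)$ with $b_n\to0$. Let $\theta$ be supported on a uniformly chosen $s$-subset of $J$, with independent symmetric entries $\pm a$. Then $\|\theta\|^2=sa^2\to0$.

\textbf{Step 1: a reference experiment.} Let $\mathbb Q_\theta$ be the law of $n$ independent pairs $(g_i,z_i)\in\R^J\times\R$ with $z_i\sim N(0,1)$ and $g_i\mid z_i\sim N(z_i\theta,I-\theta\theta^\top)$. We show that the mixture $\E_\theta\mathbb Q_\theta$ is within total variation $o(1)$ of $\mathbb Q_0$.

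The vector $z$ has the same law under all these measures, so we condition on it and assume $\|z\|^2=(1+o(1))n$. An orthogonal transformation of the sample gives one vector $Y\sim N(\|z\|\theta,I-\theta\theta^\top)$ and $n-1$ independent $N(0,I-\theta\theta^\top)$ vectors. Replacing the covariance of $Y$ by $I$ costs $O(\|\theta\|^2)$ in total variation. Let $\mathcal L_\theta$ be the resulting likelihood ratio against $\theta=0$, and let $h=a\|z\|$. For $u\in(0,\infty]$, put
\[
\widetilde{\mathcal L}=\E_\theta\big[\mathcal L_\theta\,\mathbf 1\{\operatorname{sign}(\theta_j)Y_j\le h+u\text{ whenever }\theta_j\ne0\}\big].
\]
It suffices to show that $\E_0\widetilde{\mathcal L}\to1$ and $\limsup\E_0\widetilde{\mathcal L}^2\le1$. A union bound gives $1-\E_0\widetilde{\mathcal L}\le se^{-u^2/2}$.

Take two draws $\theta,\theta'$ whose supports share $O$ coordinates, and consider the null expectation of the product of their truncated ratios. The last $n-1$ vectors contribute the factor
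\[
(1-\langle\theta,\theta'\rangle^2)^{-(n-1)/2}\le\exp(na^4sO).
\]
A shared coordinate of $Y$ with equal signs contributes $e^{h^2}\Phi(u-h)\le\exp\{h^2-(h-u)_+^2/2\}$, where $\Phi$ is the normal distribution function. Every other coordinate contributes at most one. The overlap $O$ is hypergeometric, and its moment generating function is at most that of the corresponding binomial \citep[Theorem 4]{Hoe}. Therefore
\[
\E_0\widetilde{\mathcal L}^2\le\E\,\Xi^O\le\exp\Big\{\frac{s^2(\Xi-1)}{|J|}\Big\},\qquad
\Xi=\exp\{h^2-\tfrac12(h-u)_+^2+na^4s\}.
\]

In case \textbf{b}, take $u=\infty$. Then $\Xi\le(1+\sqrt p/s)^{2b_n}\le1+2b_n\sqrt p/s$, so $s^2(\Xi-1)/|J|\to0$. In case \textbf{a}, take $u=\sqrt{2\alpha'\log p}$ with $\alpha'>\alpha$. Then $se^{-u^2/2}\to0$. Since $na^4s=o(\log p)$,
\[
s^2\Xi/|J|=p^{\,2\alpha-1+2r-(\sqrt r-\sqrt{\alpha'})_+^2+o(1)}.
\]
At $\alpha'=\alpha$, the limiting exponent is strictly increasing in $r$ and vanishes at $r=\rho(\alpha)$. It is therefore negative when $\alpha'$ is close to $\alpha$. This proves the claim.

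\textbf{Step 2: generating the design.} Let $c_1=(1+\nu)^{-1/2}$, and let $\Sigma_{\cdot J}$ consist of the columns of $\Sigma$ in $J$. We have $\Sigma_{\cdot J}\Sigma_{\cdot J}^\top\preceq\|\Sigma_J\|_\op\Sigma\preceq c_1^{-2}\Sigma$. So we can draw independent vectors $g_i'\sim N(0,\Sigma-c_1^2\Sigma_{\cdot J}\Sigma_{\cdot J}^\top)$ and set
\[
x_i=c_1\Sigma_{\cdot J}\,g_i+g_i',\qquad y_i=\varsigma_i\sigma'z_i,\qquad\sigma'=\sigma(1-c_1^2sa^2)^{-1/2}.
\]
We use two sign patterns. In the first, all $\varsigma_i=1$. In the second, $\varsigma_i$ switches from $1$ to $-1$ after time $\lfloor n/2\rfloor$. Neither map depends on $\theta$, and under $\mathbb Q_0$ the two outputs have the same law. By Step 1, the two output laws under $\E_\theta\mathbb Q_\theta$ are within total variation $o(1)$ of each other.

Under $\mathbb Q_\theta$, the pair $(x_i,z_i)$ is centered Gaussian with $\Cov(x_i)=\Sigma$ and $\Cov(x_i,z_i)=c_1\Sigma\theta$. Hence the output follows \eqref{eq:model} with
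\[
\beta_i^*=\varsigma_ic_1\sigma'\theta,\qquad\Var(\epsilon_i)=\sigma^2\,\frac{1-c_1^2\theta^\top\Sigma\theta}{1-c_1^2sa^2}.
\]

\textbf{Step 3: restoring the noise variance.} Since the signs of $\theta$ are independent,
\[
\E_\theta(\theta^\top\Sigma\theta-sa^2)^2\le2a^4\frac{s^2}{|J|^2}\|\Sigma_J-I\|^2\le\frac{Ca^4s^2}p=O(n^{-2}).
\]
The last bound holds because $na^2s=O(\sqrt p)$ in both cases. So the noise variance is $\sigma^2(1+O_p(1/n))$ under the prior. By Pinsker's inequality, replacing it by $\sigma^2$ changes the law given $\theta$ by $O_p(n^{-1/2})$ in total variation. Each mixture thus changes by $o(1)$.

After this replacement, the first mixture is supported on $\mathcal P_0$. In the second, $\kappa\to0$ and
\[
\En\ge(1-n^{-2})\,nc_1^2\sigma^2(1-\nu)sa^2\ge e_n,
\]
so it is supported on $\mathcal P_1$. For any test, the sum of the two worst-case errors is at least one minus the total variation distance between these mixtures.
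\end{proof}

\section{Additional technical results}\label{app:tech}

The first lemma is the standard bound for clipped sums; compare \citet{Cat}.

\begin{lemma}\label{lem:clip}
For each $K\ge1$ there is $C$ such that the following holds. If $X_i$ are independent with $\sum_i\E X_i^2\le K$, then for all $t>0$,
\[
\p\Big(\Big|\sum_i[X_i]_{1/\sqrt t}-\sum_i\E X_i\Big|>C\sqrt t\Big)\le2e^{-Kt}.
\]
\end{lemma}

\begin{proof}
Since $|z-[z]_{1/\sqrt t}|\le\sqrt t\,z^2$, the bias is at most $K\sqrt t$. The centered clipped terms are bounded by $2/\sqrt t$ and have total variance at most $K$. Apply Bernstein's inequality.
\end{proof}

Taking $X_i=x_{ij}x_i^\top v/(\|v\|\sqrt{n_0})$ and $t=\log p$ gives the second bound in \eqref{eq:pilot}.

\begin{lemma}\label{lem:lasso}
Under Assumptions~\ref{as:model} and~\ref{as:order}, with independent pilot observations, the estimator \eqref{eq:lasso} satisfies $\max_i\|\widehat\beta-\beta_i^*\|=O_p(\kappa+\ell^{-2})$.
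\end{lemma}

\begin{proof}
Let $X$ be the pilot design matrix. Write $\|z\|_n=\|z\|/\sqrt{n_0}$ and $\|u\|_d=\sum_jd_j|u_j|$.

\textbf{Step 1.} We use the small-ball argument of \citet{LM}. By the Paley--Zygmund inequality, $\p(|v^\top x_i|\ge c)\ge c$ for unit vectors $v$. The sets $\{x:|v^\top x|\ge c\}$ with $k$-sparse $v$ form a class of VC dimension at most $Ck\log p$. Take $k=\lfloor c'n_0/\log p\rfloor$ with $c'$ small. By the Vapnik--Chervonenkis inequality, whp $\|Xv\|_n^2\ge c\|v\|^2$ for all $k$-sparse $v$.

Given any $u\ne0$, let $v$ be the average of $k$ independent vectors, each equal to $\operatorname{sign}(u_j)\|u\|_de_j/d_j$ with probability $d_j|u_j|/\|u\|_d$. Then $v$ is $k$-sparse with mean $u$. Averaging over $v$ and using $\|Xe_j\|_n\le d_j$ gives
\begin{equation}\label{eq:RE}
c\|u\|^2\le\|Xu\|_n^2+\|u\|_d^2/k\le\|Xu\|_n^2+C\lambda^2\|u\|_d^2.
\end{equation}

\textbf{Step 2.} Write $y=X\beta_1^*+\epsilon'+r$, where $\epsilon_i'=[\epsilon_i]_\ell-\E[\epsilon_i]_\ell$. The moment assumption and $\|\beta_i^*-\beta_1^*\|\le\kappa$ give $\E\|r\|_n^2\le C(\ell^{-8}+\kappa^2)$. By Hoeffding's inequality conditionally on $X$, with probability at least $1-2/p$ we have $|n_0^{-1}\sum_ix_{ij}\epsilon_i'|\le\lambda d_j$ for all $j$.

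Let $u=\widehat\beta-\beta_1^*$, let $S_0$ be the support of $\beta_1^*$, and let $a=\lambda(\sum_{j\in S_0}d_j^2)^{1/2}$. By \eqref{eq:orders}, $a=O_p(\lambda\sqrt{\s})=O_p(\ell^{-2})$. Comparing the objective at $\widehat\beta$ and at $\beta_1^*$ gives
\[
\|Xu\|_n^2\le2\|r\|_n\|Xu\|_n+2\lambda\|u\|_d+4\lambda(2\|u_{S_0}\|_d-\|u\|_d).
\]
Hence $\frac12\|Xu\|_n^2+2\lambda\|u\|_d\le2\|r\|_n^2+8a\|u\|$. With \eqref{eq:RE},
\[
\|u\|\le C\big(\|r\|_n+\sqrt{a\|u\|}+\|r\|_n^2+a\|u\|\big).
\]
Since $a=o_p(1)$ and $\|r\|_n=O_p(1)$, we conclude that $\|u\|=O_p(\kappa+\ell^{-2})$. Finally, $\|\widehat\beta-\beta_i^*\|\le\|u\|+\kappa$.
\end{proof}

The last lemma is deterministic, and in it $\Delta$ denotes a generic matrix. Join $j\ne k$ in $S$ if $|\Sigma_{jk}|>2m^{-5}$. Call a component of this graph \emph{small} if it has at most $m^3$ vertices, and let $K(j)$ be the component of $j$. The only property of $N_j$ used below is that it contains all vertices within distance $m^3$ of $j$ in this graph. This holds under \eqref{eq:pilot}.

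\begin{lemma}\label{lem:structure}
Let $\Sigma$ satisfy Assumption~\ref{as:model}\textbf{a} and let $m\ge4$. Let $\Delta\in\R^{p\times m}$ have zero rows outside $S$, with $\|\Delta\|^2=s=|S|$, and put $M=\Sigma\Delta$. For $j\in S$, define
\[
f_j=\sum_{k\in S\setminus K(j)}\Sigma_{jk}\Delta_k.
\]
Let $E$ be the union of the small components that contain some $j$ with $\|f_j\|>1/m$. The following hold with $C$ depending only on $c_x$ and $C_x$.\\
\textbf{a.} We have $\|f\|\le C\sqrt s$ and
\[
\langle\Delta,M\rangle\le\sum_{j\in S}\|\Sigma_{N_j}^{-1/2}M_{N_j}\|^2+C\|f\|\,\|M_E\|+Cs/m.
\]
\textbf{b.} There are a set $T\subseteq S$ with $|T|\le6s/m^2$ and a matrix $v$, with zero rows outside $T$ and $\|v\|^2\le s$, such that $\|M_{E'}\|^2\le Cm^{-2/3}s$. Here $E'$ is the union of the components in $E$ that are disjoint from $T\cup\{j:\|(\Sigma v)_j\|>2m^{-4}\}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: part a.} On each component $K$ we have $M_K=\Sigma_K\Delta_K+f_K$. This gives $\|f\|\le2C_x\sqrt s$ and
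\[
\langle\Delta_K,M_K\rangle\le\|\Sigma_K^{-1/2}M_K\|^2+\|f_K\|\|M_K\|/c_x.
\]
The quantity $\|\Sigma_J^{-1/2}M_J\|^2$ is the supremum of $2\langle u,M\rangle-\langle u,\Sigma u\rangle$ over $u$ with zero rows outside $J$, so it increases with $J$. For a small component, the first term on the right is therefore at most $\|\Sigma_{N_j}^{-1/2}M_{N_j}\|^2$ for any $j\in K$. By the Cauchy--Schwarz inequality, applied separately inside and outside $E$, the second terms of the small components sum to at most $(\|f\|\|M_E\|+\sqrt s\,\|M\|/m)/c_x$.

Let $S_1$ be the union of the other components. Each $k\in S_1$ belongs to $N_j$ for at least $m^3$ indices $j\in S_1$. Hence
\[
\langle\Delta_{S_1},M_{S_1}\rangle\le\frac{m^3}{C_x}\|M_{S_1}\|^2+\frac{C_xs}{4m^3}
\le\sum_{j\in S_1}\|\Sigma_{N_j}^{-1/2}M_{N_j}\|^2+\frac{C_xs}{4m^3}.
\]
Adding these bounds and using $\|M\|\le C_x\sqrt s$ proves \textbf{a}.

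\textbf{Step 2: a random choice of $T$ and $v$.} Call $k\in S$ \emph{heavy} if $\|\Delta_k\|>m$. There are at most $s/m^2$ heavy indices. Put each of them in $T$, with $v_k=\Delta_k/m^2$. Put every other $k\in S$ in $T$ independently with probability $m^{-2}$, with $v_k=\Delta_k$ if it is chosen. All remaining rows of $v$ are zero. Then
\[
\E v=\Delta/m^2,\qquad\|v\|^2\le s,\qquad\E|T|\le2s/m^2.
\]

Fix a component $K\subseteq E$ and an index $j\in K$ with $\|f_j\|>1/m$. Let
\[
X=\sum_{k\in S\setminus K}\Sigma_{jk}\big\langle v_k,f_j/\|f_j\|\big\rangle.
\]
Its mean exceeds $m^{-3}$. Its random terms are independent and bounded by $2m^{-5}\cdot m=2m^{-4}$. Let $\pi=\p(|X|\le2m^{-4})$. Since $2m^{-4}\le m^{-3}/2$, Chebyshev's inequality gives
\[
\pi\le4m^6\Var X.
\]
If $\Var X>0$, the Berry--Esseen theorem also gives
\[
\pi\le Cm^{-4}/\sqrt{\Var X}.
\]
Multiplying the first bound by the square of the second yields $\pi^3\le Cm^{-2}$. If $\Var X=0$, then $\pi=0$.

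If $K\cap T=\emptyset$, then $|X|\le\|(\Sigma v)_j\|$. Therefore $\p(K\subseteq E')\le\pi\le Cm^{-2/3}$, and so $\E\|M_{E'}\|^2\le Cm^{-2/3}s$. By Markov's inequality, each of $|T|$ and $\|M_{E'}\|^2$ exceeds three times the bound on its mean with probability at most $1/3$. Some realization therefore satisfies both bounds in \textbf{b}.
\end{proof}

\end{document}
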